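\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Premise}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\inp}[1]{\left\langle#1\right\rangle}
\newcommand{\roo}[2]{|#1\rangle \langle#2|}
\newcommand{\sg}[1]{(#1(t))_{t \geq 0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hb}{\mathfrak{H}}
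\newcommand{\Tf}{\mathfrak{T}(\Hb)}
\newcommand{\loph}{\mathcal{L}(\Hb)}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cp}{\operatorname{Cap}}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp Growth Criteria for Honesty]{Sharp Growth Criteria for Honesty and Applications in Jump Processes and Quantum Dynamical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that Grigor'yan's volume growth test for non-explosion holds for symmetric Markov semigroups on arbitrary semifinite von Neumann algebras, and that volume may be replaced by capacity. This gives the optimal test for regular Dirichlet forms with jumps. It also determines exactly which bounds on the areas of spheres force a complete Riemannian manifold to be stochastically complete. We then use a non-symmetric version to obtain a sharp honesty criterion for Lindblad equations with symmetric noise operators, in terms of single commutators and a count of eigenvalues.
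\end{abstract}

\maketitle

\section{Introduction}
The problem behind this paper is to decide, from the coefficients of a master equation, whether its minimal solution loses mass to infinity. The minimal solution was constructed by Kato \cite{K} for Kolmogorov's equations and by Davies \cite{D77} for the Lindblad equation. It is called \emph{honest} if it loses only the mass that the equation prescribes. Building on \cite{ALM}, Wong \cite{W} treated the classical and quantum cases together and showed that honesty is equivalent to uniqueness of the semigroup, to a mean ergodic property, and to the absence of certain dual eigenvectors. These equivalences explain why honesty matters, but they are hard to test on a given model. In the quantum case one usually verifies a Lyapunov inequality instead, as in the work of Chebotarev and Fagnola \cite{CF}. Such an inequality controls the drift, so it requires regularity of the coefficients.

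For diffusions there is a test of another kind. Grigor'yan \cite{G86} proved that Brownian motion on a complete Riemannian manifold does not explode if the volume $V(r)$ of the ball of radius $r$ about some point satisfies
\begin{equation}\label{E-Grig}
\int^\infty \frac{r\,dr}{\log V(r)}=\infty .
\end{equation}
No bound on the drift is needed, and the growth rate is optimal. Sturm \cite{St} extended the theorem to strongly local Dirichlet forms; for non-symmetric diffusions see \cite{GT}.

Once jumps are allowed, Grigor'yan's proof breaks down. It rests on a uniqueness class for the heat equation which is already wrong on the graph $\mathbb Z$ (see \cite{HKS}). For general symmetric jump processes, the best condition on the volume alone that we know of is
\begin{equation}\label{E-rlogr}
\liminf_{r\to\infty}\frac{\log V(r)}{r\log r}<\infty .
\end{equation}
It is due to Masamune, Uemura and Wang \cite{MUW}, following Grigor'yan, Huang and Masamune \cite{GHM}; conditions which also involve the sizes of the jumps are given in \cite{Sh}. For weighted graphs, the full test \eqref{E-Grig} was obtained by Folz \cite{Fo}, Huang \cite{Hu} and Huang, Keller and Schmidt \cite{HKS}, who replace the edges by cables or subdivide them. As far as we know, the gap between \eqref{E-Grig} and \eqref{E-rlogr} has remained open for general jump processes, and there has been no test of this kind for quantum dynamical semigroups.

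In Section \ref{S-Main} we prove the test for symmetric semigroups on any von Neumann algebra with a semifinite trace, with no assumption of locality or discreteness. In fact we prove more: the volume may be replaced by the capacity (Theorem \ref{T-Cap}). We also prove a version without symmetry, in which only the antisymmetric part of the drift has to be controlled (Theorem \ref{T-Vol}).

Section \ref{S-DF} contains the classical consequences. A regular Dirichlet form without killing is conservative as soon as the balls $B_r$ of an adapted distance are compact and satisfy
\[
\int^\infty\frac{r\,dr}{\log(2+\Cp B_r)}=\infty ,
\]
and in particular whenever \eqref{E-Grig} holds (Theorem \ref{T-DF}). This closes the gap just described. We have not seen the capacity test stated even for manifolds. There it identifies exactly the bounds on the areas of spheres which exclude explosion (Corollary \ref{C-Area}). A condition on these areas was proposed in \cite{G99} and shown to be insufficient by B\"ar and Bessa \cite{BB}.

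In Sections \ref{S-QDS} and \ref{S-App} we turn to Lindblad generators
\[
x\mapsto i[H,x]-\tfrac12\sum_l\,[L_l,[L_l,x]]
\]
with symmetric $H$ and $L_l$. They describe quantum systems driven by classical white noise (compare \cite{Ho}). Let $\Ld$ be a reference operator with $V(r)$ eigenvalues up to $r$, and suppose that $\sum_l\abs{[\Ld,L_l]}^2\leq C\Ld^{2\gamma}$ for some $\gamma\in[0,1)$. If $\pm i[H,\Ld]\leq C\Ld$, we show that the minimal semigroup is honest whenever
\[
\int^\infty\frac{r^{1-2\gamma}\,dr}{\log V(r)}=\infty .
\]
Theorem \ref{T-Lind} also allows faster Hamiltonians. The double commutator $[L_l,[L_l,\Ld]]$, which a Lyapunov inequality would have to bound, plays no role. Proposition \ref{P-Sharp} shows that the integral condition cannot be weakened.

The proof does not use uniqueness classes. As in Oshima's criterion \cite[Section 1.6]{FOT}, the lost mass is the limiting flux of a resolvent $g$ through large cut-offs. We split $g$ into dyadic spectral layers. The flux carried by a layer is bounded by the square root of the mass of the next layer, divided by $r$, and only about $\log V(r)$ layers matter at distance $r$. Hardy's inequality then produces the integral in \eqref{E-Grig}. Two of the tools are borrowed. Energy bounds for truncations are familiar from elliptic equations with $L^1$ data \cite{BG}, and the bimodule in Lemma \ref{L-CS} is the one underlying the calculus of Cipriani and Sauvageot \cite{CS}. The approach is also related to the entropy argument by which Ambrosio, Gigli and Savar\'e \cite{AGS} prove conservation of mass under Gaussian volume growth.

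\section{Honesty and Semigroups on Non-commutative $L^1$ Spaces}\label{S-Pre}
We first recall what we need from honesty theory. Let $X$ be an abstract state space, that is, a real ordered Banach space whose norm is additive on a generating cone $X_+$. Let $\Psi$ be the linear functional which equals the norm on $X_+$. A positive semigroup on $X$ is \emph{substochastic} if it does not increase the norm on $X_+$, and \emph{stochastic} if it preserves it.

Suppose that $A$ generates a substochastic semigroup, that $B:D(A)\to X$ is positive, and that $\inp{\Psi,(A+B)u}\leq0$ on $D(A)_+$. By Kato's Theorem \cite[Theorem 2.1]{ALM}, an extension $G$ of $A+B$ generates a minimal substochastic semigroup, and
\begin{equation}\label{E-Res}
R(\ld,G)u=\sum_{k=0}^\infty R(\ld,A)(BR(\ld,A))^ku,\qquad \ld>0,\ u\in X.
\end{equation}
The following result may be taken as the definition of honesty for this semigroup.

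\begin{thm}\label{T-Hon}\cite{ALM}, \cite[Remark 2.3, Theorem 2.4]{W} Fix $\ld>0$. The minimal semigroup is honest if and only if $\norm{(BR(\ld,A))^ku}\to0$ for all $u\in X_+$. If it is stochastic, then it is honest. The converse holds when $\inp{\Psi,(A+B)u}=0$ on $D(A)$.
\end{thm}

Our state spaces are the following. Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and identify its predual with $L^1=L^1(\M,\tau)$. The self-adjoint part of $L^1$ is an abstract state space with $\Psi=\tau$. We write $\mi$ for the ideal $L^1\cap\M$. The main examples are $L^\infty$ of a measure space with the integral, and the algebra $\loph$ of bounded operators on a Hilbert space with the usual trace.

A \emph{quantum dynamical semigroup} on $\M$ is a semigroup $\sg{T}$ of normal completely positive maps with $\sigma$-weakly continuous orbits. We call it \emph{doubly substochastic} if
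\[
T(t)\One\leq\One\quad\text{and}\quad\tau(T(t)x)\leq\tau(x)\qquad\text{for all }x\in\M_+,\ t\geq0 .
\]
Fix such a semigroup until the end of Section \ref{S-Main}. Its predual $\sg{S}$ is a substochastic $C_0$-semigroup on $L^1$, whose generator we denote by $G$. The predual is stochastic exactly when $\sg{T}$ is \emph{conservative}, i.e.\ $T(t)\One=\One$ for all $t$.

The map $T(t)$ extends from $\mi$ to a contraction of $L^1$. The adjoint of this contraction is a normal, completely positive, subunital map on $\M$ which agrees with $S(t)$ on $\mi$, and we denote it by $S(t)$ as well. Both maps preserve $\mi$, and $\tau(S(t)a\cdot b)=\tau(a\cdot T(t)b)$ for $a,b\in\M$ whenever one of $a,b$ lies in $\mi$. The semigroup is \emph{symmetric} if $S(t)=T(t)$ for all $t$.

Put $\Phi_t=\frac12(S(t)+T(t))$. For $t>0$ and self-adjoint $a,b\in\mi$, define
\begin{align*}
\E_t(a,b)&=t^{-1}\tau(a(b-\Phi_tb)),\\
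\Gamma_t(b)&=(2t)^{-1}\big(\Phi_t(b^2)-\Phi_t(b)b-b\Phi_t(b)+b^2\big),\\
W_t(b)&=(2t)^{-1}(S(t)b-T(t)b).
\end{align*}
These approximate the energy form, the squared gradient and the antisymmetric part of the drift. Note that $\Gamma_t(b)\geq0$ by Kadison's inequality, since $2t\Gamma_t(b)=\Phi_t(b^2)-\Phi_t(b)^2+(\Phi_tb-b)^2$. Let
\[
\E(a)=\limsup_{t\downarrow0}\E_t(a,a),\qquad \Cc=\{a\in\mi_+:\E(a)<\infty\}.
\]

\begin{defn}\label{D-Gam} Let $\chi\in\Cc$ with $\chi\leq\One$, and let $c\geq0$ and $z\in\M_+$.
\begin{enumerate}
\item We write $\Gamma(\chi)\leq c$ if $\limsup_{t\downarrow0}\tau(k\Gamma_t(\chi))\leq c\,\tau(k)$ for all $k\in\Cc$.
\item We write $W(\chi)\leq z$ if $\limsup_{t\downarrow0}\tau(kW_t(\chi))\leq\tau(kz)$ for all $k\in\Cc$.
\item The capacity of $\chi$ is $\Cp\chi=\inf\{\E(w):w\in\Cc,\ \chi\leq w\leq\One\}$.
\end{enumerate}
\end{defn}

For a symmetric semigroup these are the usual notions. By the spectral theorem, $\E$ is then the Dirichlet form of the semigroup. The bounded elements of its domain form an algebra \cite{DL}, so for $k,\chi\in\Cc$ we have
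\begin{equation}\label{E-CdC}
\lim_{t\downarrow0}\tau(k\Gamma_t(\chi))=\tfrac12\E(k\chi+\chi k,\chi)-\tfrac12\E(k,\chi^2).
\end{equation}

\section{Growth Criteria for Honesty}\label{S-Main}
Both criteria use the following substitute for geodesic completeness. On a manifold, $\chi_n$ would be a Lipschitz function which equals $1$ on the ball of radius $2^n$ and vanishes outside the ball of radius $2^{n+1}$.

\begin{hyp}\label{H-Cut} There are a constant $C>0$ and elements $\chi_n\in\Cc$, $n\geq1$, such that
\[
\chi_n\leq\One,\qquad\chi_n\chi_{n+1}=\chi_n,\qquad\sup_n\chi_n=\One,\qquad\Gamma(\chi_n)\leq C^24^{-n}.
\]
\end{hyp}
The second condition implies that the support projection of $\chi_n$ is dominated by $\chi_{n+1}$. In particular, the sequence increases.

\subsection{Honesty and Capacity}
Our main result for symmetric semigroups is the following.

\begin{thm}\label{T-Cap} Suppose that $\sg{T}$ is symmetric and satisfies Premise \ref{H-Cut}. If
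\[
\sum_{n=1}^\infty\frac{4^n}{\log(2+\Cp\chi_n)}=\infty,
\]
then $\sg{T}$ is conservative.
\end{thm}

The proof needs four lemmas, none of which assumes symmetry. The first is a localised Cauchy--Schwarz inequality. It takes the place of locality of the form.

\begin{lem}\label{L-CS} The form $\E_t$ is symmetric and positive semidefinite. If $a,b\in\mi$ are self-adjoint and $e\in\M$ is a projection with $a=eae$, then
\[
\E_t(a,b)^2\leq2\,\E_t(a,a)\,\tau(e\Gamma_t(b)).
\]
\end{lem}
\begin{proof} Write $\Phi=\Phi_t$ and $\kappa=\One-\Phi\One\geq0$. On the subspace $\mathcal Z=\mi\otimes\M+\M\otimes\mi$ of the algebraic tensor product, consider the form
\[
\inp{x\otimes y,x'\otimes y'}=\tau(y^*\Phi(x^*x')y').
\]
It is finite because $\Phi$ preserves $\mi$, and positive semidefinite because $\Phi$ is completely positive. Let $\M$ act on the left of the first factor and on the right of the second. The left and right actions of a projection are commuting symmetric idempotents. Give $\mi$ the inner product $\tau(y^*y')$, and define
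\[
\partial b=(\zeta_b,\,(2\kappa)^{1/2}b)\in\mathcal Z\oplus\mi,\qquad\zeta_b=b\otimes\One-\One\otimes b .
\]
Since $\Phi$ is symmetric with respect to $\tau$,
\[
\Real\inp{\partial a,\partial b}=2\Real\tau(ab\,\Phi\One)-2\tau(a\Phi b)+2\Real\tau(ab\kappa)=2t\,\E_t(a,b).
\]
This proves the first assertion. Expanding in the same way,
\begin{align*}
\norm{e\zeta_b}^2=\norm{\zeta_be}^2&=\tau\big(e(\Phi(b^2)-\Phi(b)b-b\Phi(b)+b\Phi(\One)b)\big)\\
&=2t\,\tau(e\Gamma_t(b))-\tau(eb\kappa b).
\end{align*}

Let $e^\perp=\One-e$. The map $\Pi(\zeta,y)=(\zeta-e^\perp\zeta e^\perp,\,ye)$ is a symmetric idempotent, and $\Pi\partial a=\partial a$ because $e^\perp a=ae^\perp=0$. Moreover, $\zeta-e^\perp\zeta e^\perp$ is the orthogonal sum of $e\zeta$ and $e^\perp\zeta e$. Hence
\[
\norm{\Pi\partial b}^2\leq\norm{e\zeta_b}^2+\norm{\zeta_be}^2+2\tau(eb\kappa b)=4t\,\tau(e\Gamma_t(b)).
\]
Now apply the Cauchy--Schwarz inequality to $\inp{\partial a,\partial b}=\inp{\partial a,\Pi\partial b}$.
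\end{proof}

Next, fix $f\in\mi_+$ with $f\leq\One$ and $\tau(f)\leq1$, and put
\[
g=R(1,G)f=\int_0^\infty e^{-s}S(s)f\,ds,\qquad\delta=\tau(f)-\tau(g)\geq0 .
\]
Then $0\leq g\leq\One$, $\tau(g)\leq1$ and $S(t)g\leq e^tg$. If $\delta=0$, then $\tau(S(s)f)=\tau(f)$ for all $s$. The admissible $f$ span a dense subspace of $L^1$, so the semigroup is conservative once we know that $\delta=0$ for each of them.

Since $t^{-1}(g-S(t)g)\to f-g$ in $L^1$, we have
\begin{equation}\label{E-Flux}
\delta_n:=\tau(\chi_n(f-g))=\lim_{t\downarrow0}\big(\E_t(g,\chi_n)+\tau(gW_t(\chi_n))\big).
\end{equation}
Also $\delta_n\to\delta$, because $\chi_n\uparrow\One$.

We call $\varphi:[0,\infty)\to[0,\infty)$ a \emph{truncation} if it is non-decreasing and $1$-Lipschitz with $\varphi(0)=0$.

\begin{lem}\label{L-Trunc} If $\varphi$ is a truncation, then $\varphi(g)\in\Cc$ and $\E(\varphi(g))\leq\varphi(1)$.
\end{lem}
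\begin{proof} For $u>0$ let $p_u$ be the spectral projection of $g$ for $(u,\infty)$. As $S(t)$ is subunital and does not increase the trace,
\[
\tau(p_uS(t)p_v)\leq\min(\tau(p_u),\tau(p_v))=\tau(p_up_v).
\]
The function $\eta(x)=x-\varphi(x)$ is also a truncation. We have $\varphi(g)=\int_0^\infty\varphi'(u)p_u\,du$, and similarly for $\eta$. Integrating the last inequality against $\varphi'(u)\eta'(v)$ gives $\tau(\varphi(g)S(t)\eta(g))\leq\tau(\varphi(g)\eta(g))$. Therefore
\begin{align*}
\E_t(\varphi(g),\varphi(g))&=t^{-1}\tau\big(\varphi(g)(\varphi(g)-S(t)\varphi(g))\big)\\
&\leq t^{-1}\tau\big(\varphi(g)(g-S(t)g)\big).
\end{align*}
The right-hand side tends to $\tau(\varphi(g)(f-g))\leq\tau(\varphi(g)f)\leq\varphi(1)$.
\end{proof}

We write $g\wedge\ep$ for the function $\min(x,\ep)$ of $g$. For $j,N\geq1$ define
\[
g_j=g\wedge2^{1-j}-g\wedge2^{-j},\qquad\mu_j=\tau(g_{j+1})^{1/2},\qquad s_N=\mu_1+\dots+\mu_N .
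\]
The layers $g_j$ add up to $g$, so $\sum_j\mu_j^2\leq1$. The next lemma is the key estimate.

\begin{lem}\label{L-Layer} Let $\chi\in\Cc$ satisfy $\chi\leq\One$ and $\Gamma(\chi)\leq c^2$, where $c\geq0$. Let $\theta$ be a truncation which is $c_j$-Lipschitz on $[2^{-j},2^{1-j}]$ for each $j\geq1$. Then
\[
\limsup_{t\downarrow0}\abs{\E_t(\theta(g),\chi)}\leq2c\sum_{j=1}^\infty c_j\mu_j .
\]
\end{lem}
\begin{proof} Let $\theta_j(x)=\theta(x\wedge2^{1-j})-\theta(x\wedge2^{-j})$. This is $c_j$ times a truncation bounded by $2^{-j}$, so $\E(\theta_j(g))\leq c_j^22^{-j}$ by Lemma \ref{L-Trunc}. The element $\theta_j(g)$ is supported by $e=p_{2^{-j}}$, and $e\leq2^{j+1}g_{j+1}$. Since $g_{j+1}\in\Cc$ and $\Gamma_t(\chi)\geq0$, Lemma \ref{L-CS} gives
\[
\limsup_{t\downarrow0}\E_t(\theta_j(g),\chi)^2\leq2\cdot c_j^22^{-j}\cdot2^{j+1}c^2\tau(g_{j+1})=(2c\,c_j\mu_j)^2 .
\]
For every $J$ we have $\theta(g)=\sum_{j\leq J}\theta_j(g)+\theta(g\wedge2^{-J})$. By the ordinary Cauchy--Schwarz inequality and Lemma \ref{L-Trunc}, the last term contributes at most $(2^{-J}\E(\chi))^{1/2}$ to the upper limit. Let $J\to\infty$.
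\end{proof}

\begin{lem}\label{L-Hardy} Let $a>0$, and let $I$ be a set of positive integers. Suppose that for each $n\in I$ there is an integer $N_n\geq1$ with $s_{N_n}\geq a2^n$. Then $\sum_{n\in I}4^n/N_n<\infty$.
\end{lem}
\begin{proof} We have $1/N_n\leq\sum_{N\geq N_n}N^{-2}$, and $N\geq N_n$ implies $2^n\leq s_N/a$. Hence
\[
\sum_{n\in I}\frac{4^n}{N_n}\leq\sum_{N=1}^\infty\frac1{N^2}\sum_{n:\,2^n\leq s_N/a}4^n\leq\frac4{3a^2}\sum_{N=1}^\infty\Big(\frac{s_N}N\Big)^2 .
\]
By Hardy's inequality \cite[Theorem 326]{HLP}, the last sum is at most $4\sum_j\mu_j^2\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Cap}] Suppose that $\delta>0$. Let $N\geq1$ and $\ep=2^{-N}$, and write $x=\theta(x)+\psi(x)$, where
\[
\theta(x)=\frac{x^2}{\ep+x},\qquad\psi(x)=\frac{\ep x}{\ep+x}.
\]
Both functions are truncations. Since $\theta'(x)\leq\min(1,2x/\ep)$, Lemma \ref{L-Layer} applies with $c_j=\min(1,2^{N+2-j})$. As $\mu_j\leq1$, it gives
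\begin{equation}\label{E-Upper}
\limsup_{t\downarrow0}\E_t(\theta(g),\chi_n)\leq2^{1-n}C(s_N+3).
\end{equation}

Now let $h=\psi(g)$. The function $\psi$ is operator concave and operator monotone, and $\psi(0)=0$. Apply Choi's form of Jensen's inequality \cite{Ch} to the unital positive map $(x,\ld)\mapsto S(t)x+\ld(\One-S(t)\One)$ on $\M\oplus\C$, at the element $(g,0)$. This gives the first of the inequalities
\[
S(t)h\leq\psi(S(t)g)\leq\psi(e^tg)\leq e^th .
\]
Choose $w\in\Cc$ with $\chi_n\leq w\leq\One$ and $\E(w)\leq1+\Cp\chi_n$. Using symmetry and the positivity of $e^th-S(t)h$, we find
\begin{align*}
\E_t(h,\chi_n)&\leq t^{-1}\tau(\chi_n(e^th-S(t)h))\\
&\leq t^{-1}\tau(w(e^th-S(t)h))=\E_t(h,w)+\frac{e^t-1}t\,\tau(wh).
\end{align*}
We have $h\leq g\wedge\ep$, and $\E(h)\leq\ep$ by Lemma \ref{L-Trunc}. Thus
\begin{equation}\label{E-Lower}
\limsup_{t\downarrow0}\E_t(h,\chi_n)\leq\big(\ep(1+\Cp\chi_n)\big)^{1/2}+\tau(g\wedge\ep).
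\end{equation}

By dominated convergence, there is an integer $N_0\geq1$ such that $2^{-N_0/2}+\tau(g\wedge2^{-N_0})\leq\delta/2$. Take
\[
N=N_n:=N_0+\lceil\log_2(2+\Cp\chi_n)\rceil .
\]
Then the right-hand side of \eqref{E-Lower} is at most $\delta/2$. Since $W_t=0$, it follows from \eqref{E-Flux} and \eqref{E-Upper} that
\[
\delta_n\leq\delta/2+2^{1-n}C(s_{N_n}+3).
\]
As $\delta_n\to\delta$, we obtain $s_{N_n}\geq2^n\delta/(8C)$ for all large $n$. Lemma \ref{L-Hardy} now gives $\sum_n4^n/N_n<\infty$. But $N_n$ is at most a constant multiple of $\log(2+\Cp\chi_n)$, so this contradicts the hypothesis.
\end{proof}

\subsection{Honesty and Volume}
Apply Lemma \ref{L-CS} with $a=b=\chi_n$, taking for $e$ the support of $\chi_n$. Since $e\leq\chi_{n+1}$, we get
\begin{equation}\label{E-CapVol}
\Cp\chi_n\leq\E(\chi_n)\leq2C^24^{-n}\tau(\chi_{n+1}).
\end{equation}
So Theorem \ref{T-Cap} contains a test in terms of the volumes $\tau(\chi_n)$. That test survives without symmetry, provided we account for the antisymmetric part of the drift.

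\begin{thm}\label{T-Vol} Suppose that $\sg{T}$ is doubly substochastic and satisfies Premise \ref{H-Cut}. Suppose also that $W(\chi_n)\leq\beta_nz_n$, where $\beta_n\geq0$, $z_n\in\M_+$ and $\sum_nz_n\leq\One$. If
\[
\sum_{n=1}^\infty\frac1{\beta_n+4^{-n}\log(2+\tau(\chi_{n+1}))}=\infty,
\]
then $\sg{T}$ is conservative.
\end{thm}
\begin{proof} Suppose that $\delta>0$. Let $N_n=\lceil\log_2(2+\tau(\chi_{n+1}))\rceil$ and $\ep=2^{-N_n}$, and write $g=(g-\ep)_++g\wedge\ep$. For the first part we use Lemma \ref{L-Layer}, with $c_j=1$ for $j\leq N_n$ and $c_j=0$ otherwise. By Lemma \ref{L-Trunc} and \eqref{E-CapVol}, the second part satisfies
\[
\limsup_{t\downarrow0}\abs{\E_t(g\wedge\ep,\chi_n)}\leq(\ep\,\E(\chi_n))^{1/2}\leq2^{1-n}C .
\]
Since $g\in\Cc$, equation \eqref{E-Flux} yields
\[
\delta_n\leq2^{1-n}C(s_{N_n}+1)+\beta_n\tau(gz_n).
\]
Hence every large $n$ satisfies at least one of
\[
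s_{N_n}\geq2^n\delta/(8C),\qquad\beta_n\tau(gz_n)\geq\delta/4 .
\]
The sum of $4^n/N_n$ over the integers of the first kind is finite by Lemma \ref{L-Hardy}. The sum of $1/\beta_n$ over those of the second kind is at most $(4/\delta)\sum_n\tau(gz_n)\leq4/\delta$. So the series in the statement converges, which is a contradiction.
\end{proof}

\begin{rem} Both theorems can be used for semigroups which satisfy detailed balance with respect to a weight that is not a trace. Suppose that a subunital quantum dynamical semigroup does not increase a faithful normal weight and commutes with its modular group. Then it leaves the centraliser $\M$ of the weight invariant. If the weight is semifinite on $\M$, it restricts to a trace $\tau$ of the kind considered here, and conservativity can be tested on $\M$ because $\One\in\M$. Our method does not cover KMS-symmetric semigroups which fail to commute with the modular group.
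\end{rem}

\section{Honesty and Dirichlet Forms}\label{S-DF}
We now specialise to the commutative case. Let $\Omega$ be a locally compact separable metric space, $m$ a Radon measure of full support, and $(\E,\F)$ a regular Dirichlet form on $L^2(\Omega,m)$ without killing part. The Beurling--Deny formula \cite[Section 3.2]{FOT} reads
\[
\E(u,u)=\nu_u(\Omega)+\iint(u(x)-u(y))^2J(dx,dy).
\]
Here $\nu_u$ is the energy measure of the strongly local part and $J$ is the symmetric jump measure. For a compact set $\Omega_0$, put
\[
\Cp\Omega_0=\inf\{\E(w,w):w\in\F\cap C_c(\Omega),\ 0\leq w\leq1,\ w=1\text{ on }\Omega_0\}.
\]

\begin{thm}\label{T-DF} Let $\varrho:\Omega\to[0,\infty)$ be continuous and locally in $\F$, and suppose that the sets $B_r=\{\varrho\leq r\}$ are compact. Suppose that, for some constant $C$,
\begin{equation}\label{E-Adapt}
\nu_\varrho(dx)+\int_{y\in\Omega}\min\big(1,\abs{\varrho(x)-\varrho(y)}^2\big)\,J(dx,dy)\leq C\,m(dx).
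\end{equation}
Then the semigroup of $\E$ is conservative if
\begin{equation}\label{E-CapTest}
\int_1^\infty\frac{r\,dr}{\log(2+\Cp B_r)}=\infty .
\end{equation}
In particular, it is conservative if $\int_1^\infty r\,dr/\log(2+m(B_r))=\infty$.
\end{thm}
\begin{proof} First note that $\varphi(\varrho)\in\F$ for every Lipschitz function $\varphi$ with compact support in $[0,\infty)$. Indeed, take $w\in\F\cap C_c(\Omega)$ equal to $1$ on the support of $\varphi(\varrho)$, and $u\in\F$ equal to $\varrho$ near the support of $w$. Then $\varphi(\varrho)=\varphi(0)w+w(\varphi(u)-\varphi(0))$.

Assume for the moment that $J$ is carried by $\{\abs{\varrho(x)-\varrho(y)}\leq1\}$. Let $\chi_n=\min(1,(2-2^{-n}\varrho)_+)$. By the Leibniz rule for energy measures, the right-hand side of \eqref{E-CdC} for $\chi=\chi_n$ is the integral of $k$ against
\[
\nu_{\chi_n}(dx)+\int_{y\in\Omega}(\chi_n(x)-\chi_n(y))^2J(dx,dy).
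\]
By the chain rule and \eqref{E-Adapt}, this measure is at most $C4^{-n}m$. So Premise \ref{H-Cut} holds for $\M=L^\infty(\Omega,m)$. Moreover, $\Cp\chi_n\leq\Cp B_{2^{n+1}}$, and therefore
\[
\int_{2^{n+1}}^{2^{n+2}}\frac{r\,dr}{\log(2+\Cp B_r)}\leq\frac{6\cdot4^n}{\log(2+\Cp\chi_n)} .
\]
Theorem \ref{T-Cap} shows that the semigroup is conservative.

In general we remove the long jumps, as in \cite{GHM, MUW}. Write $\E=\E'+\E''$, where $\E''$ is the part of the jump integral over $\{\abs{\varrho(x)-\varrho(y)}>1\}$. By \eqref{E-Adapt}, the generator $G''$ of $\E''$ is bounded on both $L^1$ and $L^2$, and $\int G''u\,dm=0$ for $u\in L^1$. Hence $(\E',\F)$ is a regular Dirichlet form. Its capacities are at most those of $\E$, so its $L^1$ semigroup is stochastic by the previous paragraph. The $L^1$ semigroup of $\E$ is the perturbation of this one by $G''$, because the Dyson--Phillips series converges in both $L^1$ and $L^2$. All terms of that series after the first have integral zero, so the perturbed semigroup is stochastic too.

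Finally, the test function $\min(1,(r+1-\varrho)_+)$ and \eqref{E-Adapt} give $\Cp B_r\leq2C\,m(B_{r+1})$. So the volume condition implies \eqref{E-CapTest}.
\end{proof}

The capacity of a ball can be much smaller than its volume, since a single narrow neck further out keeps it small. The next result shows that \eqref{E-CapTest} extracts all the information contained in an upper bound for the areas of spheres. Recall that a manifold is \emph{stochastically complete} if its heat semigroup is conservative.

\begin{cor}\label{C-Area} Let $\sigma:[1,\infty)\to(0,\infty)$ be continuous, and put $I(r)=\int_r^\infty ds/\sigma(s)\in(0,\infty]$. The following are equivalent.
\begin{enumerate}
\item Every complete connected Riemannian manifold whose volume function about some point satisfies $V'(r)\leq\sigma(r)$ for almost all $r\geq1$ is stochastically complete.
\item $\displaystyle\int_1^\infty\frac{r\,dr}{\log(2+1/I(r))}=\infty$.
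\end{enumerate}
\end{cor}

The counterexamples, both here and in Section \ref{S-App}, come from the following converse to Lemma \ref{L-Hardy}.

\begin{lem}\label{L-Radii} Let $v:[1,\infty)\to[2,\infty)$ be non-decreasing, and suppose that $\int_1^\infty r\,dr/\log v(r)<\infty$. Then there are $1=r_0<r_1<\cdots$, tending to infinity, such that $v(r_n)\geq2^{n+1}$ for all $n$ and the gaps $d_n=r_{n+1}-r_n$ satisfy $\sum_nd_n^2<\infty$.
\end{lem}
\begin{proof} The function $v$ is unbounded. For $k\geq1$ let $b_k=1+\inf\{r\geq1:v(r)\geq2^{k+1}\}$. Then $b_k\uparrow\infty$ and $v(b_k)\geq2^{k+1}$. If $r<b_k-1$, then $k+1>\log_2v(r)$. Hence
\[
\sum_{k=1}^\infty\frac{(b_k-1)^2-1}{k^2}=\sum_{k=1}^\infty\frac1{k^2}\int_1^{b_k-1}2r\,dr\leq\int_1^\infty\frac{8r\,dr}{\log_2v(r)}<\infty .
\]
So $(b_k/k)$ is square summable. Put $d_n=\sum_{k>n}b_k/k^2$ for $n\geq0$. This sequence is square summable by the dual form of Hardy's inequality. It is also decreasing, so for $n\geq1$,
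\[
r_n:=1+d_0+\dots+d_{n-1}\geq nd_{n-1}\geq nb_n\sum_{k\geq n}k^{-2}\geq b_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-Area}] Assume (2), and let $\varrho$ be the distance to the given point. For $1\leq r<r'$, consider the radial function which equals $1$ on $B_r$, vanishes outside $B_{r'}$, and has derivative proportional to $1/\sigma$ in between. Its energy is at most $(\int_r^{r'}ds/\sigma)^{-1}$. Thus $\Cp B_r\leq1/I(r)$, and Theorem \ref{T-DF} gives (1).

If (2) fails, apply Lemma \ref{L-Radii} to $v=2+1/I$. Then $I(r_n)\leq2^{-n}$ for $n\geq1$. Define $\sigma_1=\min(\sigma,2^nd_n)$ on $[r_n,r_{n+1})$, so that
\[
\int_{r_n}^\infty\frac{ds}{\sigma_1(s)}\leq I(r_n)+\sum_{k\geq n}2^{-k}\leq3\cdot2^{-n},\qquad n\geq1 .
\]
Choose a smooth positive function $\sigma_2$ on $(0,\infty)$ which equals $2\pi r$ near $0$, satisfies $\sigma_2\leq\sigma_1$ on $[1,\infty)$, and has $\int ds/\sigma_2\leq2\int ds/\sigma_1$ on each $[r_n,r_{n+1}]$. The complete rotationally symmetric surface with $V'=\sigma_2$ then satisfies
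\begin{align*}
\int_{r_1}^\infty\frac{V(r)}{V'(r)}\,dr&=V(r_1)\int_{r_1}^\infty\frac{dr}{\sigma_2(r)}+\int_{r_1}^\infty\sigma_2(s)\int_s^\infty\frac{dr}{\sigma_2(r)}\,ds\\
&\leq3V(r_1)+6\sum_{n\geq1}d_n^2<\infty .
\end{align*}
A rotationally symmetric manifold for which this integral converges is stochastically incomplete \cite[Section 3]{G99}. So (1) fails.
\end{proof}

\section{Quantum Dynamical Semigroups with Symmetric Noise}\label{S-QDS}
In this section we construct the minimal semigroups to which we will apply Theorem \ref{T-Vol}, and we compute $\Gamma$ and $W$ for them. Let $\Hb$ be a complex Hilbert space, with inner product linear in the second variable, and let $\Tf$ be its trace class. We take $\M=\loph$ and $\tau=\Tr$. The following is assumed from now on.

\begin{hyp}\label{H-Q} The operator $\Ld\geq\One$ is self-adjoint with compact resolvent, and $\Dc$ is the linear span of its eigenvectors. The operators $H,K,L_1,L_2,\dots$ map $\Dc$ into $\Hb$, are symmetric, and satisfy
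\[
\sum_l\norm{L_lu}^2=\inp{u,Ku}\qquad\text{for all }u\in\Dc .
\]
\end{hyp}

A pair of noise operators $L,L^*$ fits into this scheme, since it may be replaced by $(L+L^*)/\sqrt2$ and $i(L-L^*)/\sqrt2$.

Each $L_l$ is closable. So the completion $\Qc$ of $\Dc$ in the norm $\norm u_\Qc^2=\norm u^2+\frac12\sum_l\norm{L_lu}^2$ embeds in $\Hb$, and each $L_l$ extends by continuity to a symmetric operator on $\Qc$.

\begin{defn} A realisation is a generator $Y$ of a $C_0$-semigroup of contractions on $\Hb$ with the following properties.
\begin{enumerate}
\item $Y$ extends $-iH-\frac12K$, and $Y^*$ extends $iH-\frac12K$.
\item $D(Y)\subseteq\Qc$, and $2\Real\inp{u,Yu}+\sum_l\norm{L_lu}^2\leq0$ for $u\in D(Y)$. The same holds with $Y^*$ in place of $Y$.
\end{enumerate}
\end{defn}

Our criterion will hold for every realisation. There is always at least one, so we need no assumption on cores.

\begin{lem} A realisation exists.
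\end{lem}
\begin{proof} Let $\iota:\Qc\to\Hb$ be the inclusion. Both $\iota$ and $\iota^*$ are injective. The operator $X_0=-i\iota^*H$ with domain $\Dc$ is skew-symmetric in $\Qc$. By Phillips' theorem \cite{Ph} it has an extension $X$ which generates a contraction semigroup on $\Qc$, and then $X^*$ generates one as well. The non-negative form $-\inp{u,Xv}_\Qc-\inp{Xu,v}_\Qc$ on $D(X)$ vanishes when $u=v\in\Dc$. By the Cauchy--Schwarz inequality it vanishes whenever $u\in\Dc$, so $X^*$ extends $-X_0$.

The bounded operator $\Theta=\iota(I-X)^{-1}\iota^*$ and its adjoint are injective. Put $Y=I-\Theta^{-1}$. If $u=\Theta w$, then $u\in\Qc$ and
\[
\Real\inp{u,w}=\Real\inp{u,(I-X)u}_\Qc\geq\norm u_\Qc^2 .
\]
This is the inequality in (2). Since $I-Y$ is surjective, $Y$ generates a contraction semigroup. For $u\in\Dc$ we have $\iota^*(u+\frac12Ku+iHu)=(I-X)u$, so $Yu=-iHu-\frac12Ku$. The same argument with $X^*$ and $\Theta^*$ proves the assertions about $Y^*$.
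\end{proof}

Fix a realisation $Y$. We recall the construction of the minimal semigroup from \cite{D77} and \cite[Section 5]{W}. Let $A$ generate $\rho\mapsto e^{tY}\rho\,e^{tY^*}$ on $\Tf$. The span $\V$ of the operators $\roo uv$ with $u,v\in D(Y)$ is a core for $A$, and
\[
A\roo uv=\roo{Yu}v+\roo u{Yv}.
\]
There is a positive $A$-bounded operator $B$ on $D(A)$ with
\[
B\roo uv=\sum_l\roo{L_lu}{L_lv},
\]
and $A,B$ satisfy the hypotheses of Kato's Theorem. Let $\sg S$ be the resulting semigroup and $G$ its generator. Its adjoint $\sg T$ is the \emph{minimal quantum dynamical semigroup} for the Lindblad form
\[
\Ups(x)[v,u]=\inp{v,xYu}+\inp{Yv,xu}+\sum_l\inp{L_lv,xL_lu},\qquad u,v\in D(Y).
\]
It is called honest if $\sg S$ is honest.

\begin{prop}\label{P-Dual} The semigroup $\sg T$ is doubly substochastic. Let $\chi\geq0$ be a finite rank operator with range in $\Dc$. Then $\chi\in\Cc$, and $\Gamma_t(\chi)$ and $W_t(\chi)$ converge in norm as $t\downarrow0$. For $u\in\Dc$, their limits $\Gamma_0(\chi)$ and $W_0(\chi)$ satisfy
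\[
\inp{u,\Gamma_0(\chi)u}=\tfrac12\sum_l\norm{[\chi,L_l]u}^2,\qquad\inp{u,W_0(\chi)u}=i\inp{u,[\chi,H]u}.
\]
\end{prop}
\begin{proof} Carry out the same construction with $Y^*$ in place of $Y$, and mark the resulting objects with a hat. For $\eta,\rho\in\Tf$, cyclicity of the trace gives $\Tr(\eta\,R(\ld,A)\rho)=\Tr((R(\ld,\hat A)\eta)\,\rho)$. Since the $L_l$ are symmetric on $\Qc$, we also have
\[
\Tr(\eta\,B\rho)=\Tr((\hat B\eta)\,\rho)
\]
for $\eta\in\hat\V$ and $\rho\in\V$. By continuity, this extends to $\eta\in D(\hat A)$ and $\rho\in D(A)$. Applying these two identities to each term of \eqref{E-Res}, we obtain $\Tr(\eta\,R(\ld,G)\rho)=\Tr((R(\ld,\hat G)\eta)\,\rho)$ for all $\ld>0$. Hence $T(t)=\hat S(t)$ on $\Tf$, and so $T(t)$ does not increase the trace.

The operators $\chi$ and $\chi^2$ belong to $\V\cap\hat\V$. For $x$ equal to either of them, it follows that $t^{-1}(\Phi_tx-x)$ converges in trace norm to $\Xi x:=\frac12(G+\hat G)x$, where
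\[
\inp{v,(\Xi x)u}=\sum_l\inp{L_lv,xL_lu}-\tfrac12\inp{Kv,xu}-\tfrac12\inp{v,xKu},\qquad u,v\in\Dc .
\]
In particular $\chi\in\Cc$, and $\Gamma_0(\chi)=\frac12(\Xi(\chi^2)-\Xi(\chi)\chi-\chi\Xi(\chi))$. Thus
\[
2\inp{u,\Gamma_0(\chi)u}=\sum_l\norm{\chi L_lu}^2-2\Real\sum_l\inp{\chi L_lu,L_l\chi u}+\inp{\chi u,K\chi u},
\]
which is the first formula. Finally, $W_0(\chi)=\frac12(G-\hat G)\chi$. The terms involving $K$ and $L_l$ cancel in this difference, and the second formula remains.
\end{proof}

\section{Applications of Growth Criteria in Quantum Dynamical Semigroups}\label{S-App}
We can now state a test which involves only the given operators. Let $V(r)$ be the number of eigenvalues of $\Ld$ in $[1,r]$, counted with multiplicity.

\begin{thm}\label{T-Lind} Let $0\leq\gamma<1$ and $C>0$. Let $\beta:[1,\infty)\to[0,\infty)$ be non-decreasing, with $\beta(r)/\sqrt r$ non-increasing. Suppose that $L_l\Dc\subseteq D(\Ld)$ for all $l$, and that for all $u\in\Dc$,
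\begin{align}
\sum_l\norm{[\Ld,L_l]u}^2&\leq C^2\norm{\Ld^\gamma u}^2,\label{E-HypL}\\
\abs{\inp{\Ld u,Hu}-\inp{Hu,\Ld u}}&\leq\inp{u,\Ld\beta(\Ld)u}.\label{E-HypH}
\end{align}
If
\begin{equation}\label{E-QTest}
\int_1^\infty\frac{dr}{r\beta(r)+r^{2\gamma-1}\log(2+V(r))}=\infty,
\end{equation}
then for every realisation the minimal quantum dynamical semigroup is conservative, and hence honest.
\end{thm}
\begin{proof} Choose $F\in C_c^\infty(\R)$ with $0\leq F\leq1$, $F=0$ on $(-\infty,\frac13]$ and $F=1$ on $[\frac12,1]$. Write $F(x)=\int\hat F(s)e^{isx}\,ds$, and let $c_F=\int|s\hat F(s)|\,ds$. Put
\[
a_n=2^{n/(1-\gamma)},\qquad Z_n=(\One+\Ld/a_n)^{-1},\qquad\chi_n=F(Z_n).
\]
Then $\chi_n$ is the identity where $\Ld\leq a_n$ and is zero where $\Ld\geq2a_n$. Since $a_{n+1}\geq2a_n$, we have $\chi_n\chi_{n+1}=\chi_n$, $\chi_n\uparrow\One$ and $\Tr\chi_{n+1}\leq V(a_{n+2})$. Proposition \ref{P-Dual} applies to each $\chi_n$.

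For any linear map $X:\Dc\to\Hb$ and $u,v\in\Dc$, we have
\begin{equation}\label{E-Comm}
\inp{v,[\chi_n,X]u}=-\frac i{a_n}\int_\R\int_0^1s\hat F(s)\big(\inp{\Ld v',Xu'}-\inp{v',X\Ld u'}\big)\,d\xi\,ds,
\end{equation}
where $v'=e^{-is\xi Z_n}Z_nv$ and $u'=e^{is(1-\xi)Z_n}Z_nu$. It suffices to check this when $u$ and $v$ are eigenvectors of $\Ld$. It then reduces to the fundamental theorem of calculus for $F$.

Apply \eqref{E-Comm} with $X=L_l$ and $v=v_l$, and sum over finitely many $l$. By \eqref{E-HypL} and the bound $\norm{\Ld^\gamma Z_n}\leq a_n^\gamma$,
\[
\Big|\sum_l\inp{v_l,[\chi_n,L_l]u}\Big|\leq c_FC\,a_n^{\gamma-1}\Big(\sum_l\norm{v_l}^2\Big)^{1/2}\norm u .
\]
As $a_n^{\gamma-1}=2^{-n}$, it follows that $\norm{\Gamma_0(\chi_n)}\leq c_F^2C^24^{-n}$. So Premise \ref{H-Cut} holds.

Next take $X=H$. The form $i(\inp{\Ld v,Hu}-\inp{Hv,\Ld u})$ is Hermitian. By \eqref{E-HypH}, its modulus is therefore at most $\inp{v,\Ld\beta(\Ld)v}^{1/2}\inp{u,\Ld\beta(\Ld)u}^{1/2}$. So \eqref{E-Comm} and the density of $\Dc$ give
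\[
W_0(\chi_n)\leq c_F\,a_n^{-1}\Ld\beta(\Ld)Z_n^2 .
\]
By the two monotonicity assumptions on $\beta$, for $x\geq1$ we have
\[
\frac{x\beta(x)}{a_n(1+x/a_n)^2}\leq\beta(a_n)\,\omega_n(x),\qquad\omega_n(x):=\min\Big(\frac x{a_n},\sqrt{\frac{a_n}x}\,\Big).
\]
Summing two geometric series shows that $\sum_n\omega_n\leq6$. Thus $W(\chi_n)\leq\beta_nz_n$, with $\beta_n=6c_F\beta(a_n)$ and $z_n=\omega_n(\Ld)/6$, and $\sum_nz_n\leq\One$.

Finally, for $a_{n+2}\leq r\leq a_{n+3}$ the denominator in \eqref{E-QTest} is at least
\[
r\big(\beta(a_n)+4^{-n-3}\log(2+\Tr\chi_{n+1})\big).
\]
The integral of $dr/r$ over this interval does not depend on $n$. Hence \eqref{E-QTest} implies that the series in Theorem \ref{T-Vol} diverges, and the semigroup is conservative. It is honest by Theorem \ref{T-Hon}.
\end{proof}

The theorem carries over to strictly substochastic semigroups in which part of the noise is turned into absorption.

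\begin{cor} Assume the hypotheses of Theorem \ref{T-Lind}. Let $Y$ be a realisation and let $c_l\in[0,1]$. Then the minimal quantum dynamical semigroup associated with $Y$ and $(c_lL_l)$ is honest. It is the only contractive quantum dynamical semigroup whose generator has this Lindblad form, and $\V$ is a core for its predual generator.
\end{cor}
\begin{proof} Let $B'$ be the perturbation built from $(c_lL_l)$. Then $B-B'$ is the one built from $((1-c_l^2)^{1/2}L_l)$, so it is positive. Hence $0\leq(B'R(\ld,A))^k\rho\leq(BR(\ld,A))^k\rho$ for $\rho\geq0$, and Theorem \ref{T-Hon} gives honesty. Each of the other two assertions is equivalent to honesty, by \cite[Propositions 6.7 and 6.11]{W}.
\end{proof}

For instance, one of the $L_l$ may be any real function of $\Ld$, with $c_l=0$. This gives an absorption term of arbitrary growth.

We next show that the condition on the number of eigenvalues is the best possible one, for every $\gamma$ and with no regularity assumption on the bound.

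\begin{prop}\label{P-Sharp} Let $0\leq\gamma<1$, and let $v:[1,\infty)\to[2,\infty)$ be non-decreasing with
\[
\int_1^\infty\frac{r^{1-2\gamma}\,dr}{\log v(r)}<\infty .
\]
Then there are operators satisfying Premise \ref{H-Q} and \eqref{E-HypL}, with $H=0$ and $V\leq v$, and a realisation whose minimal semigroup is dishonest.
\end{prop}
\begin{proof} Put $p=1/(1-\gamma)$. A change of variable shows that Lemma \ref{L-Radii} applies to $r\mapsto v(r^p)$. Let $r_n$ and $d_n$ be the resulting sequences.

Let $\Hb$ have an orthonormal basis $(e_j)$ indexed by the vertices of the rooted binary tree, which has $2^n$ vertices at level $n\geq0$. Let $\Ld e_j=r_n^pe_j$ for $j$ at level $n$. If $r_n^p\leq r<r_{n+1}^p$, then $V(r)<2^{n+1}\leq v(r_n^p)\leq v(r)$. To each edge $l=\{j,k\}$ between levels $n$ and $n+1$ we attach
\[
L_l=d_n^{-1}\big(\roo{e_j}{e_k}+\roo{e_k}{e_j}\big).
\]
The operators $K=\sum_lL_l^2$ and $\sum_l\abs{[\Ld,L_l]}^2$ are diagonal. The $d_n$ are bounded and $r_n\geq1$, so there is a constant $C'$ with
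\[
r_{n+1}^p-r_n^p\leq C'r_n^{p-1}d_n=C'(r_n^p)^\gamma d_n .
\]
Each vertex meets at most three edges, so \eqref{E-HypL} holds with $C^2=3C'^2$. The closure $Y$ of $-\frac12K$ is self-adjoint and is a realisation.

Define $x_0=1$ and, recursively,
\begin{equation}\label{E-Rec}
2^{n+1}d_n^{-2}(x_{n+1}-x_n)=\sum_{k=0}^n2^kx_k .
\end{equation}
This sequence increases, so $x_{n+1}\leq(1+d_n^2)x_n$, and it is therefore bounded. Let $x\in\loph$ act as $x_n$ at level $n$. On $\Dc$, the form $\Ups(x)$ is diagonal, and its entry at level $n$ is
\[
2d_n^{-2}(x_{n+1}-x_n)-d_{n-1}^{-2}(x_n-x_{n-1}),
\]
with the second term absent for $n=0$. By \eqref{E-Rec} this equals $x_n$. Since $\Dc$ is a core for $Y$, we conclude that $\Ups(x)=x$. For an honest semigroup this equation has no non-zero bounded solution \cite[Corollary 6.6]{W}.
\end{proof}

We finish with two illustrations of Theorem \ref{T-Lind}.

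\begin{eg} Think of $\Ld$ as the energy of a system heated by noise. Then $\log V(r)$ is its entropy at energy $r$, and \eqref{E-HypL} says that the energy diffuses with a coefficient of order at most $r^{2\gamma}$. Suppose that $\log V(r)=O(r^\alpha)$ and that \eqref{E-HypH} holds with $\beta$ constant. Theorem \ref{T-Lind} shows that the system cannot reach infinite energy in finite time if
\[
\alpha+2\gamma\leq2 .
\]
By Proposition \ref{P-Sharp}, there are explosive systems of this kind whenever $\alpha+2\gamma>2$.

For a concrete case, let $\Hb$ be the Fock space of $d$ bosonic modes $a_1,\dots,a_d$, with number operator $\mathsf N$, and let $\Ld=\One+\mathsf N$. Take $H=H'+H''$ and finitely many noise operators $L_l=L_l'+L_l''$, with all terms symmetric. Assume that $H''$ and $L_l''$ are polynomials in the $a_j,a_j^*$ of degree at most two and one respectively. The operators $H'$ and $L_l'$ need only preserve the eigenspaces of $\mathsf N$, and they may grow and oscillate arbitrarily. Then \eqref{E-HypL} and \eqref{E-HypH} hold with $\gamma=\frac12$ and $\beta$ constant, and $V(r)=O(r^d)$. Hence the minimal semigroup of every realisation is honest.

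The usual Lyapunov inequality $\Ups(\Ld)\leq c\Ld$ is not available for this class. Already for $d=1$, $H=0$ and $L_1=\mathsf N^q+a_1+a_1^*$ with $q\geq2$, the double commutator $[L_1,[L_1,\Ld]]$ is indefinite and of order $\mathsf N^{q-1/2}$.
\end{eg}

\end{document}
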